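# Singular quadratic quasilinear equations with degenerate data: the optimal solvability condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arcoya, Carmona, Leonori, Martínez-Aparicio, Orsina and Petitta proved that the Dirichlet problem for $-\Delta u+|\nabla u|^2/u^\gamma=f$ is solvable for all data that are locally bounded away from zero if and only if $\gamma<2$. We replace this pointwise lower bound by the optimal rearrangement-invariant condition. For $1<\gamma<2$, the problem is solvable for every rearrangement of $f$ if and only if $1/f$ belongs to an explicit Lorentz space. It is solvable for all data with $1/f\in L^p_{\rm loc}$ if and only if $\gamma<2-\frac{N-1}{N-1+p}$. We also treat measurable coefficients, general singularities and the borderline case $\gamma=1$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be bounded and open, and let $0\le f\in L^1(\Omega)$. We study

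$$-\operatorname{div}(M(x,u)\nabla u)+g(x,u)|\nabla u|^2=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P}$$

The matrix $M$ is a Carathéodory function with $M\xi\cdot\xi\ge\alpha|\xi|^2$ and $|M\xi|\le\beta|\xi|$, where $0<\alpha\le\beta$. The function $g\ge0$ is Carathéodory on $\Omega\times(0,\infty)$, and is bounded on $\Omega\times I$ for each compact $I\subset(0,\infty)$. The model problem is

$$-\Delta u+\frac{|\nabla u|^2}{u^\gamma}=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{P$_\gamma$}$$

As in [1], a *solution* is a function $u\in W_0^{1,1}(\Omega)$ such that $u>0$ a.e., $g(x,u)|\nabla u|^2\in L^1(\Omega)$, and the equation holds in distributions. It has *finite energy* if $u\in H_0^1(\Omega)$. In that case all test functions in $H^1_0\cap L^\infty$ are admissible.

We put $m=2N/(N+2)$ if $N\ge3$, and fix any $m>1$ if $N=2$. A *rearrangement* of $f$ is a function on $\Omega$ with the same distribution function.

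### Previous results

The main theorems of [1] give a solution, of finite energy if $f\in L^m$, under two hypotheses:

* $g(x,s)\le h(s)$, where $h$ is nonincreasing near $0$ and $\int_0\sqrt h<\infty$;
* $1/f\in L^\infty_{\rm loc}(\Omega)$.

That paper also shows that (P$_\gamma$) is solvable for all sufficiently integrable data of this kind exactly when $\gamma<2$. See [14] for further nonexistence results.

Arbitrary nontrivial data $f\ge0$ are allowed for weak singularities, namely $\gamma<1$, or $g=b/s$ with $b<1$ and $M=I$ (Boccardo [4], Martínez-Aparicio [12]). For stronger singularities, the weakest hypothesis I know is that of Carmona, Martínez-Aparicio and Rossi [6], who require $1/f\in L^\infty_{\rm loc}$ only in a neighbourhood of $\partial\Omega$. Durastanti [8] showed by a one-dimensional example with $\gamma=1$ that approximation can fail to give a positive solution when $f$ vanishes near the boundary. For the related semilinear equation with power absorption, Marcus and Shishkov [11] found a sharp condition for continuous weights vanishing on a line.

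### New results

Write $\mu(t)=|\{f\le t\}|$. Recall that $1/f$ belongs to the Lorentz space $L^{\theta,q}$ when $\int_0^1(\mu(t)^{1/\theta}/t)^q\,dt/t<\infty$. Below, $K_0\subset\Omega$ is an arbitrary compact set, possibly empty.

**Theorem 1.** Let $1<\gamma<2$ and
$$\theta=\frac{(N-1)(\gamma-1)}{2-\gamma},\qquad q=\frac{(N-1)(\gamma-1)}{(N-2)\gamma+2}.$$

1. If $g(x,s)\le Cs^{-\gamma}$ for small $s$ and $1/f\in L^{\theta,q}_{\rm loc}(\Omega\setminus K_0)$, then (P) has a solution that is locally bounded away from zero. It has finite energy if $f\in L^m$.
2. If $g(x,s)\ge cs^{-\gamma}$ for small $s$, with $c>0$, and if $f\in L^m$ and $1/f\notin L^{\theta,q}(\Omega)$, then (P) has no finite energy solution for some rearrangement of $f$.

Thus, for $f\in L^m$, problem (P$_\gamma$) has a finite energy solution for every rearrangement of $f$ **if and only if** $1/f\in L^{\theta,q}(\Omega)$.

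Call a continuous function $h:(0,s_0]\to[0,\infty)$ *regular* if it is nonincreasing, $h(s/2)\le C_0h(s)$ for some constant $C_0$, and $sh(s)\to\infty$ as $s\to0$.

**Theorem 2.** Let $0<p\le\infty$ and $\kappa=p/(2p+N-1)$, with $\kappa=1/2$ if $p=\infty$. Let $h\ge0$ be continuous and nonincreasing on $(0,s_0]$.

1. If $g\le Ch$ for small $s$ and $\int_0h^{1-\kappa}<\infty$, the conclusion of Theorem 1(1) holds whenever $1/f\in L^p_{\rm loc}(\Omega\setminus K_0)$.
2. If $h$ is regular, $g\ge ch$ for small $s$ with $c>0$, and $\int_0h^{1-\kappa}=\infty$, there is a datum $0<f\le1$ with $1/f\in L^p(\Omega)$ for which (P) has no finite energy solution.

In particular, (P$_\gamma$) has a finite energy solution for all $f\in L^m$ with $1/f\in L^p_{\rm loc}(\Omega)$ if and only if
$$\gamma<2-\frac{N-1}{N-1+p}.$$

The existence results of [1] for (P), and the threshold $\gamma<2$, are the case $p=\infty$.

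**Theorem 3.** Let $M=I$ and $g=b/s$ with $b\ge1$. Put $\Lambda(t)=\log(e+1/t)$ if $b>1$, and $\Lambda(t)=\log\log(e^e+1/t)$ if $b=1$. Then (P) has a finite energy solution for all $f\in L^m$ with $\Lambda(f)\in L^p_{\rm loc}(\Omega)$ if and only if $p>N-1$.

The negative statements concern classes of data. An individual datum that violates the Lorentz condition may still admit a solution, as the next result shows.

**Theorem 4.** Let $1<\gamma<2$ and $f\in L^m$. If almost every point of $\Omega$ has a neighbourhood on which $1/f\in L^{\theta,q}$, then (P$_\gamma$) has a finite energy solution. This applies to every lower semicontinuous $f\in L^m$ that is positive a.e.

The change of unknown and the approximation scheme below follow [1, 4], and the exponential test function comes from [5]. The lower bound adapts Domar's chain argument for subharmonic functions lying below a given majorant [7]. Here there is no majorant, and the equation instead forces $f$ to be small along the chain. Doubling arguments for unweighted Keller–Osserman estimates appear in [13]. Nonexistence is proved by building such chains into the datum.

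## 2. The general criterion

Let $h:(0,s_0]\to[0,\infty)$ be continuous, not necessarily monotone, and extend it by $0$ for $s>s_0$. Define
$$\psi(s)=1+\int_s^{s_0}\exp\Big(\int_t^{s_0}h\Big)\,dt\qquad(s>0).$$
This function is convex and strictly decreasing, with $\psi''=h|\psi'|$ a.e. and $\psi(s)\ge1-s$. We assume $\psi(0+)=\infty$, which holds if $h\ge1/s$ near $0$.

Put $\sigma_k=\psi^{-1}(2^k)$ for $k\ge0$ and $\delta_k=\sigma_{k-1}-\sigma_k$ for $k\ge1$. By convexity,
$$|\psi'(\sigma_{k-1})|\le 2^{k-1}/\delta_k\le|\psi'(\sigma_k)|. \tag{1}$$
Let $d_1\ge d_2\ge\cdots$ be the nonincreasing rearrangement of $(\delta_k)$.

For a nonempty open set $D\subset\Omega$, write $\mu(t)=|\{x\in D:f(x)\le t\}|$ and define
$$\rho_k=\rho_k(f,D)=\sup\{r>0:\ \mu(d_k/r^2)\ge kr^N\}.$$
The numbers $\rho_k$ are positive and decrease to $0$. Since $\mu$ is right-continuous, the defining inequality holds exactly when $r\le\rho_k$. Substituting $t=d_k/r^2$ gives
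$$\rho_k=\sup_{t>0}\ \min\{(d_k/t)^{1/2},\ (\mu(t)/k)^{1/N}\}. \tag{2}$$

**Theorem 5.** Suppose $g(x,s)\le\alpha h(s)$ for $s\le s_0$. Suppose every compact subset of $\Omega$ lies in an open set $\omega\Subset\Omega$ whose boundary has an open neighbourhood $D\subset\Omega$ with $\sum_k\rho_k(f,D)<\infty$. Then (P) has a solution that is locally bounded away from zero. It belongs to $W_0^{1,r}(\Omega)$ for all $r<N/(N-1)$, and to $H_0^1(\Omega)$ if $f\in L^m$.

**Theorem 6.** Suppose $g(x,s)\ge\beta h(s)$ for $s\le s_0$, $f\in L^m$, and $\sum_k\rho_k(f,\Omega)=\infty$. Assume also:

> **(R)** $d_k=\delta_k$ for large $k$, and there is an integer $Q\ge2$ such that, for each $J\in\mathbb N$, we have $\rho_k\le Q\rho_{k+J}$ for all large $k$.

Then (P) has no finite energy solution for some rearrangement of $f$.

Condition (R) holds for every $f$ when $h$ is regular (Lemma 9). So for $M=I$ and $g=h$ regular, $\sum\rho_k(f,\Omega)<\infty$ is necessary and sufficient for solvability for all rearrangements.

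**Lemma 7.** If $\sum\rho_k(f,D)<\infty$, then $f>0$ a.e. in $D$, $\sum\sqrt{d_k}<\infty$, and $\sum\rho_k(\min(f,1),D)<\infty$.

*Proof.* The first claim follows from $\rho_k\ge(\mu(0)/k)^{1/N}$.

For the second, fix $t$ with $\mu(t)>0$. Monotonicity and summability give $k\rho_k\to0$, so (2) forces $\rho_k\ge(d_k/t)^{1/2}$ for large $k$.

Finally, $f$ and $\min(f,1)$ have the same distribution function on $[0,1)$. Hence $\rho_k(\min(f,1),D)\le\max\{\rho_k(f,D),\sqrt{d_k}\}$. ∎

We use two De Giorgi–Moser estimates [9, Theorems 8.17 and 8.18]. Let $A(x)$ satisfy the same bounds as $M$, and let $0\le w\in H^1$. With $C=C(N,\alpha,\beta)$:

* If $\operatorname{div}(A\nabla w)\ge0$ in $B_{2r}$, then $\sup_{B_r}w^2\le Cr^{-N}\int_{B_{2r}}w^2$.
* If $\operatorname{div}(A\nabla w)\le L$ in $B_{4r}$, with $L\ge0$ constant, then $r^{-N}\int_{B_{2r}}w\le C(\operatorname{ess\,inf}_{B_r}w+Lr^2)$.

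## 3. The lower bound

**Proposition 8.** Suppose $\sum\rho_k(f,D)<\infty$, and let $R>0$. There is $c>0$, independent of $A$ and $z$, with the following property. If $0<z\in H^1_{\rm loc}(D)\cap C(D)$ satisfies
$$-\operatorname{div}(A\nabla z)+\alpha h(z)|\nabla z|^2\ge f\quad\text{in }\{z<s_0\}, \tag{3}$$
then $z(x_0)\ge c$ whenever $\overline{B_R(x_0)}\subset D$.

*Proof.* Put $v=\psi(z)$. For $a>1$ and $0\le\phi\in C_c^\infty(D)$, test (3) with $\phi\,|\psi'(z)|\min\{1,(v-a)^+/\varepsilon\}$. The derivative of $|\psi'(z)|$ absorbs the quadratic term, and the derivative of the last factor makes a nonpositive contribution. Letting $\varepsilon\to0$ gives
$$\operatorname{div}\big(A\nabla(v-a)^+\big)\ge f\,|\psi'(z)|\,\chi_{\{v>a\}}\quad\text{in }D. \tag{4}$$
Suppose $2^{k_0}\le v(x_0)<2^{k_0+1}$ with $k_0\ge2$. It suffices to bound $k_0$.

*Step 1: a chain of points.* Set $y_{k_0}=x_0$. Given $y_k\in B_R(x_0)$ with $2^k\le v(y_k)<2^{k+1}$, let $y_{k+1}$ be a point nearest to $y_k$ in the compact set
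$$\partial B_R(x_0)\cup\{x\in\overline{B_R(x_0)}:v(x)\ge2^{k+1}\}.$$
Put $r_k=|y_{k+1}-y_k|$. If $y_{k+1}\in\partial B_R(x_0)$, stop. Otherwise $v(y_{k+1})=2^{k+1}$, and we continue. The process stops because $v$ is bounded on the closed ball. Therefore $R\le\sum r_k$.

*Step 2: $f$ is small on part of each ball.* In $B_{r_k}(y_k)$, the subsolution $w=(v-2^{k-1})^+$ satisfies $w\le2^{k+1}$ and $w(y_k)\ge2^{k-1}$. By the first De Giorgi–Moser estimate, the set $E=\{w>0\}\cap B_{r_k/2}(y_k)$ has measure at least $c_1r_k^N$.

Test (4) with a cutoff equal to $1$ on $B_{r_k/2}(y_k)$ and supported in $B_{3r_k/4}(y_k)$. Caccioppoli's inequality gives
$$\int_Ef|\psi'(z)|\le \frac C{r_k}\int_{B_{3r_k/4}(y_k)}|\nabla w|\le C2^kr_k^{N-2}.$$
On $E$ we have $z<\sigma_{k-1}$, so $|\psi'(z)|\ge2^{k-2}/\delta_{k-1}$ by (1). Hence $\int_Ef\le C_1\delta_{k-1}r_k^{N-2}$.

Choose $c_0>0$ with $c_1-C_1c_0^2\ge2c_0^N$, and put $\tau_k=c_0r_k$. By Chebyshev's inequality,
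$$E_k:=E\cap\{f\le\delta_{k-1}/\tau_k^2\}\quad\text{satisfies}\quad |E_k|\ge2\tau_k^N. \tag{5}$$
Since $2^{k-1}<v<2^{k+1}$ on $E_k$, each point lies in at most two of the sets $E_k$.

*Step 3: counting.* Order the $\tau_k$ as $\tau_{(1)}\ge\tau_{(2)}\ge\cdots$, followed by zeros. Suppose $\tau=\tau_{(2n-1)}>0$. At least $2n-1$ indices satisfy $\tau_k\ge\tau$, and at most $n-1$ of them satisfy $\delta_{k-1}>d_n$. So at least $n$ of them have $E_k\subset\{f\le d_n/\tau^2\}$. By (5) and the overlap bound, $\mu(d_n/\tau^2)\ge n\tau^N$. Thus
$$\tau_{(2n)}\le\tau_{(2n-1)}\le\rho_n.$$

Also $\delta_{k-1}\le\sigma_{k_0-2}$, so (5) gives
$$\tau_k\le e(k_0):=\sup\{r>0:\mu(\sigma_{k_0-2}/r^2)\ge r^N\}.$$
Since $\mu(0)=0$, we have $e(k_0)\to0$ as $k_0\to\infty$. Altogether,
$$c_0R\le2\sum_{n\ge1}\min\{\rho_n,e(k_0)\}.$$
The right side tends to $0$ as $k_0\to\infty$, by dominated convergence. This bounds $k_0$. ∎

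## 4. Proof of Theorem 5

**Approximation.** Let $f_n=\min(f,n)$. Put $g_n(x,s)=\min\{g(x,s),n,ns\}$ for $s>0$, and $g_n=0$ for $s\le0$. The Leray–Lions theorem [10] gives $u_n\in H_0^1(\Omega)$ with
$$-\operatorname{div}(A_n\nabla u_n)+G_n=f_n,\qquad A_n=M(x,u_n),\quad G_n=\frac{g_n(x,u_n)|\nabla u_n|^2}{1+|\nabla u_n|^2/n}.$$
Since $f_n-G_n$ is bounded, $u_n$ is bounded and continuous. Testing with its negative part gives $u_n\ge0$.

Every component of $\Omega$ meets one of the sets $D$, so by Lemma 7, $f$ does not vanish identically on any component. Since $G_n\le n^2u_n$, the strong maximum principle gives $u_n>0$.

**Uniform positivity.** Each $u_n$ satisfies (3) with datum $f_1$. By Lemma 7 and Proposition 8, there is $a>1$, independent of $n$, such that $\psi(u_n)<a$ on $\partial\omega$. The derivation of (4) applies on all of $\Omega$, so $(\psi(u_n)-a)^+$ is a subsolution there. By the maximum principle it vanishes in $\omega$. Hence, for every compact $K\subset\Omega$,
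$$u_n\ge c_K>0\quad\text{on }K\text{, for all }n. \tag{6}$$

**A priori estimates.** Let $T_k$ be truncation at $\pm k$. Testing with $T_ku_n$ gives
$$\alpha\int|\nabla T_ku_n|^2+\int G_nT_ku_n\le k\|f\|_1.$$
Dividing by $k$ and letting $k\to0$ yields $\int G_n\le\|f\|_1$. By the standard estimates of [2], the gradient bound implies that $u_n$ is bounded in $W^{1,r}_0$ for $r<N/(N-1)$. If $f\in L^m$, testing with $u_n$ gives a bound in $H_0^1$.

Along a subsequence, $u_n\to u$ a.e. and weakly in these spaces, and $T_ku_n\rightharpoonup T_ku$ in $H_0^1$.

Let $S_j(s)=\min\{1,(2-s/j)^+\}$. Testing with $1-S_j(u_n)$ gives
$$\frac1j\int_{\{j<u_n<2j\}}A_n\nabla u_n\cdot\nabla u_n+\int_{\{u_n\ge2j\}}G_n\le\varepsilon_j:=\sup_n\int_{\{u_n>j\}}f, \tag{7}$$
and $\varepsilon_j\to0$.

**Strong convergence of truncations.** Fix $k$, $j>k$ and $0\le\phi\in C_c^\infty(\Omega)$. Put $w_n=T_ku_n-T_ku$. By (6), there is $L$ such that $G_n\le L|\nabla T_ku_n|^2$ on $\operatorname{supp}\phi\cap\{u_n\le k\}$. Choose $\Phi(t)=te^{\lambda t^2}$ with $\lambda$ so large that $\alpha\Phi'-2L|\Phi|\ge\alpha/2$.

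Test with $\Phi(w_n)S_j(u_n)\phi$. As $n\to\infty$:

* The terms containing $f_n$ or $\nabla\phi$ tend to $0$.
* By (7), the term containing $S_j'$ is bounded by $C\varepsilon_j$, with $C$ independent of $j$.
* On $\{u_n>k\}$ we have $G_n\Phi(w_n)\ge0$. The remaining principal term on this set tends to $0$, because $\nabla T_{2j}u_n$ is bounded in $L^2$ and $\chi_{\{u_n>k\}}\nabla T_ku\to0$ in $L^2$.

Consequently
$$\int\Big[A_n\nabla T_ku_n\cdot\nabla w_n\,\Phi'(w_n)-L|\nabla T_ku_n|^2|\Phi(w_n)|\Big]\phi\le o(1)+C\varepsilon_j.$$
Substitute $\nabla T_ku_n=\nabla w_n+\nabla T_ku$. We have $\nabla w_n\rightharpoonup0$ in $L^2$, while $\Phi'(w_n)A_n\nabla T_ku$ converges strongly in $L^2$ and $|\nabla T_ku|^2\Phi(w_n)\to0$ in $L^1$. Thus
$$\frac\alpha2\limsup_n\int|\nabla w_n|^2\phi\le C\varepsilon_j.$$
Letting $j\to\infty$ proves that $T_ku_n\to T_ku$ in $H^1_{\rm loc}$.

**Passage to the limit.** Along a further subsequence, $\nabla u_n\to\nabla u$ and $G_n\to g(x,u)|\nabla u|^2$ a.e. The latter limit is integrable by Fatou's lemma. For measurable $E\subset K$, (6) and (7) give
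$$\int_EG_n\le C_{K,j}\int_E|\nabla T_{2j}u_n|^2+\varepsilon_j.$$
So $G_n$ converges in $L^1_{\rm loc}$ by Vitali's theorem. Also $A_n\nabla u_n\to M(x,u)\nabla u$ in $L^1$. Hence $u$ solves (P), and it inherits (6). ∎

## 5. Proof of Theorem 6

Fix $R$ with $\Omega\subset B_R(0)$, and let $\mathcal B=B_{R+7}(0)$. In this section $D=\Omega$, and pointwise inequalities hold a.e.

### Step 1: propagation of smallness

Let $u$ be a finite energy solution with some datum $0\le\tilde f\in L^m$. Extend $u$ and $\tilde f$ by zero, and extend $A=M(x,u)$ by $\alpha I$. Let $U\in H_0^1(\mathcal B)$ solve $-\operatorname{div}(A\nabla U)=\tilde f$.

Let $0\le\phi\in C_c^\infty(\mathcal B)$. Testing (P) with $\phi\min\{1,u/\varepsilon\}$ and letting $\varepsilon\to0$ gives $-\operatorname{div}(A\nabla u)\le\tilde f$ in $\mathcal B$. Hence $u\le U$, and
$$V:=\psi(u)+U\ge0,\qquad\text{where }\psi(0)=\infty.$$
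The function $V$ is finite a.e. in $\Omega$ and infinite outside $\Omega$.

Next test (P) with $\phi\,|\psi'(u)|\min\{1,(u-\sigma_k)^+/\varepsilon\}\in H_0^1(\Omega)\cap L^\infty$. Since $g\ge\beta h$, the terms quadratic in $\nabla u$ have nonnegative sum. Letting $\varepsilon\to0$ and using (1), we find that $v_k=\min\{\psi(u),2^k\}\in H^1(\mathcal B)$ satisfies
$$\operatorname{div}(A\nabla v_k)\le2^k\tilde f/\delta_{k+1}\quad\text{in }\mathcal B.$$
This inequality is preserved by adding $U$ and by taking the minimum with a constant. It therefore holds for
$$V_k:=\min\{v_k+U,2^k\}=\min\{V,2^k\}\ge0.$$

Apply the second De Giorgi–Moser estimate to $V_{k-1}$. We obtain $J\in\mathbb N$ and $\varepsilon_0\in(0,1)$, depending only on $N,\alpha,\beta,Q$, with the following property.

> **(∗)** Suppose $\tilde f\le\varepsilon_0\delta_k/r^2$ on $B_{4r}(y)\subset\mathcal B$, and $V\ge2^k$ on a ball of radius at least $r/Q$ contained in $B_{2r}(y)$. Then $V\ge2^{k-J}$ on $B_r(y)$.

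These constants do not depend on $u$ or $\tilde f$, so we may use them to construct $\tilde f$.

### Step 2: infinite length with controlled volume

For large $i$, let $K_i=\max\{k:\rho_k\ge Q^{-i}\}$. Then $K_i\to\infty$. By (R), there is $i_0\ge1$ such that $K_i\ge K_{i-1}+J$ for $i\ge i_0$ and $d_k=\delta_k$ for $k\ge K_{i_0-1}$. From now on $i\ge i_0$.

For $K_{i-1}<k\le K_i$ we have $\rho_k<Q^{1-i}$. Thus $\sum(K_i-K_{i-1})Q^{-i}=\infty$, and the positive integers
$$a_i=\min\{\lfloor(K_i-K_{i-1})/J\rfloor,\ Q^i\}$$
satisfy $\sum a_iQ^{-i}=\infty$.

Divide the indices into the classes $I_l=\{i:2^{-l-1}<a_iQ^{-iN}\le2^{-l}\}$. Each class is finite, since $a_iQ^{-iN}\to0$. Within $I_l$, the number $a_iQ^{-i}$ equals $2^{-l}Q^{i(N-1)}$ up to a factor $2$. So the largest index of $I_l$ contributes at least a quarter of $\sum_{i\in I_l}a_iQ^{-i}$.

Set $n_i=a_i$ if $i$ is the largest index of its class, and $n_i=1$ otherwise. Then
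$$Jn_i\le K_i-K_{i-1},\qquad\sum_in_iQ^{-i}=\infty. \tag{8}$$
For any $w\ge0$, the terms $n_iQ^{-iN}$ that do not exceed $w$ have sum at most $6w$. Indeed, by geometric summation the largest indices of the classes contribute at most $4w$, and the others at most $2w$.

Put $t_i=d_{K_i}Q^{2i}$. Since $Q^{-i}\le\rho_{K_i}$, we have $\mu(t_i)\ge K_iQ^{-iN}\ge n_iQ^{-iN}$. Therefore
$$\sum_{i:\,t_i\le t}n_iQ^{-iN}\le6\mu(t)\qquad(t>0). \tag{9}$$

### Step 3: the rearrangement

Fix a cube $\mathcal C\subset\Omega$ of side $a$. Choose $0<c\le1/2$ with $(ca)^2\le\varepsilon_0$ and $6|B_1|(4ca)^N\le1$. For each $j\ge i_0$, set
$$\eta_j=|B_1|(c\,2^{-j}Q^{-j})^N,\qquad P_j=\lceil j/\eta_j\rceil,\qquad\lambda_j=c\,2^{-j}a/P_j.$$

Divide $\mathcal C$ into $P_j^N$ equal subcubes. From the centre of each subcube, start a chain of balls with centres on the ray in direction $e_1$, as follows.

* The first ball is centred at the centre of the subcube.
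* A ball of *type $i$* has radius $\lambda_jQ^{-i}$. Use $n_j$ balls of type $j$, then $n_{j+1}$ balls of type $j+1$, and so on.
* Each new centre is obtained by advancing a distance equal to the radius of the preceding ball.
* Stop at the first ball disjoint from $B_R(0)$. Such a ball exists by (8).

Each ball lies in the double of its predecessor and has at least $1/Q$ times its radius. All radii are at most $1$, so all quadrupled balls $4B$ lie in $\mathcal B$.

Using all these chains, for all $j$, define on $\Omega$
$$F(x)=\inf\{t_i:\ x\in4B\text{ for some ball }B\text{ of type }i\},\qquad\inf\emptyset=\infty.$$
By (9),
$$|\{F<t\}|\le\sum_jP_j^N|B_1|(4\lambda_j)^N\cdot6\mu(t)\le\mu(t).$$
Right-continuity gives $|\{F\le t\}|\le\mu(t)$. So the nondecreasing rearrangements on $(0,|\Omega|)$ satisfy $f_*\le F_*$.

Ryff's theorem [3, Chapter 2, §7], applied to $1/(1+F)$, provides a measure-preserving map $\pi:\Omega\to(0,|\Omega|)$ with $F=F_*\circ\pi$. Then $\tilde f=f_*\circ\pi$ is a rearrangement of $f$, and $\tilde f\le F$.

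### Step 4: the contradiction

Suppose (P) has a finite energy solution with datum $\tilde f$, and define $V$ as in Step 1. If $B$ has type $i$ and radius $r=\lambda_jQ^{-i}$, then on $4B$
$$\tilde f\le t_i=\lambda_j^2d_{K_i}/r^2\le\varepsilon_0\delta_k/r^2\qquad\text{for }K_{i-1}<k\le K_i.$$

On the last ball of each chain, $V=\infty$. Apply (∗) backwards along the chain. If we enter the balls of type $i$ with the bound $V\ge2^{K_i}$, we use (∗) at most $n_i$ times, with $k=K_i,K_i-J,\dots$. By (8), we leave them with the bound $V\ge2^{K_{i-1}}$. Hence $V\ge2^{K_{j-1}}$ on the first ball. That ball lies in its subcube and occupies the fraction $\eta_j$ of it.

Fix $k$ and let $w=2^k-V_k\in H^1(\mathcal C)$. For large $j$, $w$ vanishes on at least the fraction $\eta_j$ of every subcube. Summing Poincaré's inequality over the subcubes gives
$$\int_{\mathcal C}w\le\frac{C_Na}{P_j\eta_j}\int_{\mathcal C}|\nabla w|\le\frac{C_Na}{j}\int_{\mathcal C}|\nabla w|\longrightarrow0.$$
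So $V\ge2^k$ in $\mathcal C$ for every $k$. This contradicts the finiteness of $V$ in $\Omega$. ∎

## 6. Evaluating the criterion

**Lemma 9.** Let $h$ be nonincreasing, with $\psi(0+)=\infty$, and let $0<\kappa<1$.

1. We have $d_k=\delta_k$ for large $k$, and $\int_0h^{1-\kappa}<\infty$ implies $\sum d_k^\kappa<\infty$.
2. If $h$ is regular, the converse implication also holds, and (R) holds for every $f$.
3. If $h=bs^{-\gamma}$ with $b>0$ and $\gamma>1$, then $d_k\asymp k^{-\gamma/(\gamma-1)}$.

*Proof.* (1) Let $\ell=\psi/|\psi'|$, so that $\ell'=h\ell-1$. There is $s_1<s_0$ with $h(s_1)\ell(s_1)\ge1$. Otherwise $\ell\ge\ell(s_0)=1$ on $(0,s_0)$, and $\log\psi$ would be bounded. For $s<s_1$,
$$h(s)\psi(s)\ge h(s_1)\psi(s_1)+\int_s^{s_1}h|\psi'|\ge|\psi'(s)|.$$
Thus $h\ell\ge1$ and $\ell$ is nondecreasing near $0$. Since $\int_{\sigma_k}^{\sigma_{k-1}}ds/\ell=\log2$, for large $k$ we obtain
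$$\ell(\sigma_k)\le\delta_k/\log2\le\ell(\sigma_{k-1}). \tag{10}$$
So $\delta_k$ is eventually nonincreasing. As it tends to $0$, it eventually equals $d_k$. Moreover,
$$\delta_{k+1}^\kappa\log2\le\int_{\sigma_k}^{\sigma_{k-1}}\ell^{\kappa-1}\le\int_{\sigma_k}^{\sigma_{k-1}}h^{1-\kappa}.$$

(2) Since $h\ge h(s)/C_0$ on $[s,2s]$, we have $\psi(s)-\psi(2s)\le C_0|\psi'(s)|/h(s)$. Also $\psi'(2s)/\psi'(s)\le e^{-sh(2s)}\to0$, so $\psi(2s)/\psi(s)\to0$ by l'Hôpital's rule. Therefore $1\le h\ell\le2C_0$ near $0$, and $\ell(s)=o(s)$.

By (10), $\sigma_k/\sigma_{k-1}\to1$, and
$$\delta_k\asymp1/h(s)\quad\text{for }\sigma_k\le s\le\sigma_{k-1}. \tag{11}$$
Hence $\delta_k^\kappa\asymp\int_{\sigma_k}^{\sigma_{k-1}}h^{1-\kappa}$, which proves the converse implication.

For fixed $J$, eventually $\sigma_{k+J}\ge\sigma_k/2$. By (11), eventually $d_k\le Q^2d_{k+J}$, with an integer $Q\ge2$ independent of $J$. For large $k\ge J$ and $r=\rho_k/Q$, it follows that
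$$\mu(d_{k+J}/r^2)\ge\mu(d_k/\rho_k^2)\ge k\rho_k^N\ge(k+J)r^N.$$
This proves (R).

(3) By (11), $k\asymp\int_{\sigma_k}^{s_0}h\asymp\sigma_k^{1-\gamma}$ and $\delta_k\asymp\sigma_k^\gamma$. ∎

In the applications of Theorem 5 below, we take $\omega\supset K_0$ and $D\Subset\Omega\setminus K_0$.

### Proof of Theorem 1

Apply Theorems 5 and 6 with $h$ a suitable multiple of $s^{-\gamma}$. It remains to prove that
$$\sum\rho_k(f,D)<\infty\iff1/f\in L^{\theta,q}(D).$$
By (2) and Lemma 9, we may replace $d_k$ by $k^{-\nu}$, where $\nu=\gamma/(\gamma-1)>2$. Note that $\theta=(N-1)/(\nu-2)$ and $q=(N-1)/(\nu N-2)$.

For $j\ge0$, put
$$\mu_j=\mu(2^{-j}),\qquad Z_j=(2^j\mu_j^{1/\theta})^q,\qquad b_j(k)=\min\{2^{j/2}k^{-\nu/2},(\mu_j/k)^{1/N}\}.$$
The Lorentz condition is equivalent to $\sum Z_j<\infty$. By (2),
$$\sup_jb_j(k)\le\rho_k\le k^{-\nu/2}+\sqrt2\sum_jb_j(k).$$
If $\mu_j>0$, the two entries in $b_j(k)$ agree at $k=L_j:=(2^{jN}\mu_j^{-2})^{1/(\nu N-2)}$. Since $1/N<1<\nu/2$,
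$$\sum_kb_j(k)\le\int_0^\infty b_j(k)\,dk=C\mu_j^{1/N}L_j^{1-1/N}=CZ_j.$$
So $\sum Z_j<\infty$ implies $\sum\rho_k<\infty$.

Conversely, suppose $\sum Z_j=\infty$. Then all $\mu_j$ are positive, and $L_j\ge2^{N/(\nu N-2)}L_{j-1}$. For large $j$, the interval $(L_{j-1},L_j]$ contains at least $cL_j$ integers $k$. Each of them satisfies $\rho_k\ge(\mu_j/L_j)^{1/N}$. This interval therefore contributes at least $cZ_j$ to $\sum\rho_k$, which diverges. ∎

### Proof of Theorem 2

(1) Use $Ch/\alpha+1/s$ in place of $h$, decreasing $s_0$ if necessary. Then $\psi(0+)=\infty$, and Lemma 9 gives $\sum d_k^\kappa<\infty$.

If $p=\infty$, then $\rho_k\le(d_k\|1/f\|_{L^\infty(D)})^{1/2}$, and Theorem 5 applies.

Let $p<\infty$. If $d_k^\kappa<r<\rho_k$, then $kr^N\le\mu(d_k/r^2)\le\mu(r^{(N-1)/p})$. Hence
$$\sum_k(\rho_k-d_k^\kappa)^+=\int_0^\infty\#\{k:d_k^\kappa<r<\rho_k\}\,dr\le\int_0^\infty\frac{\mu(r^{(N-1)/p})}{r^N}\,dr=\frac1{N-1}\int_Df^{-p}.$$
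Again Theorem 5 applies.

(2) Use $ch/\beta$ in place of $h$. By Lemma 9, (R) holds and $\sum d_k^\kappa=\infty$. By Theorem 6, it suffices to find $0<f\le1$ with $1/f\in L^p(\Omega)$ and $\sum\rho_k=\infty$. If $p=\infty$, Lemma 7 shows that $f\equiv1$ works.

If $p<\infty$, put $\Sigma_k=\sum_{i\le k}d_i^\kappa$ and $r_k=d_k^\kappa/\Sigma_k\le1/k$. By the Abel–Dini theorem,
$$\sum r_k=\infty,\qquad\sum r_k^{N+2p}d_k^{-p}=\sum d_k^\kappa\,\Sigma_k^{-N-2p}<\infty.$$
Both series have nonincreasing terms.

For $k=2^j$ with $j$ large, choose disjoint subsets of $\Omega$ of measure $kr_k^N\le2^{-j(N-1)}$. Set $f=\min\{1,d_k/r_k^2\}$ on the corresponding set, and $f=1$ elsewhere. Then $\rho_{2^j}\ge r_{2^j}$. Cauchy condensation gives $\sum\rho_k=\infty$ and $\int_\Omega f^{-p}<\infty$.

For $h=s^{-\gamma}$, the integral $\int_0h^{1-\kappa}$ converges exactly when $\gamma<1/(1-\kappa)=2-\frac{N-1}{N-1+p}$. When it diverges, $\gamma>1$, so $h$ is regular. This proves the last assertion. ∎

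### Proof of Theorem 3

Take $h=b/s$ and $s_0=1$. Direct computation gives $d_k\asymp2^{-k/(b-1)}$ if $b>1$, and $d_k\asymp\exp(-2^{k-1})$ if $b=1$. In both cases $\Lambda(d_k)\asymp\Lambda(k^4d_k)\asymp k$. By (2),
$$\min\{1,(\mu(d_k)/k)^{1/N}\}\le\rho_k\le\max\{k^{-2},(\mu(k^4d_k)/k)^{1/N}\}. \tag{12}$$

If $\Lambda(f)\in L^p(D)$ with $N-1<p<\infty$, Chebyshev's inequality gives $\mu(k^4d_k)\le Ck^{-p}$. Then $\sum\rho_k<\infty$, and Theorem 5 applies.

For the converse, choose $0<f\le1$ with $\mu(t)=\Lambda(t)^{1-N}(\log\Lambda(t))^{-N}$ for small $t$. Then $\Lambda(f)\in L^{N-1}(\Omega)$, and (12) gives $\rho_k\asymp1/(k\log k)$. So $\sum\rho_k=\infty$. These asymptotics and Lemma 9(1) also give (R), so Theorem 6 applies. ∎

## 7. Proof of Theorem 4

Here we use a monotone approximation. For $s>0$, let
$$\Psi(s)=\int_s^1\exp\Big(\int_t^1\tau^{-\gamma}d\tau\Big)dt.$$
This is a decreasing bijection from $(0,\infty)$ onto $\mathbb R$ with Lipschitz inverse. The function $\Gamma=|\Psi'|\circ\Psi^{-1}$ is positive and increasing.

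Convex minimization gives $v_n\in n+H_0^1(\Omega)$ with $\Delta v_n=f\,\Gamma(\min(v_n,n))$. The maximum principle gives $v_n\le n$, so $\Delta v_n=f\,\Gamma(v_n)$. By comparison, $v_n\le v_{n+1}$. Likewise $v_n\le\bar v_n$, where $\bar v_n$ is the corresponding solution for $\min(f,1)$. The function $\bar v_n$ is continuous, since its Laplacian is bounded.

Put $z_n=\Psi^{-1}(v_n)$ and $s_n=\Psi^{-1}(n)\to0$. Then $0\le z_n-s_n\in H_0^1$. Testing with $\phi/\Gamma(v_n)$, where $\phi\in H_0^1\cap L^\infty$, gives
$$-\Delta z_n+G_n=f,\qquad G_n=z_n^{-\gamma}|\nabla z_n|^2. \tag{13}$$
Testing (13) with $T_k(z_n-s_n)$ shows that $\int G_n\le\|f\|_1$ and that $z_n-s_n$ is bounded in $H_0^1$. Hence $z_n$ decreases to some $u\in H_0^1$.

On each neighbourhood $D$ where $1/f\in L^{\theta,q}$, the proof of Theorem 1 gives $\sum\rho_k(f,D)<\infty$. Lemma 7 and Proposition 8, applied to $\Psi^{-1}(\bar v_n)\le z_n$, then show that $u>0$ a.e. in $\Omega$.

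Let $w_n=z_n-s_n-u$. Then $w_n\ge-s_n$ and $w_n\rightharpoonup0$ in $H_0^1$. Testing (13) with $T_kw_n$ and letting $k\to\infty$ gives
$$\int\nabla z_n\cdot\nabla w_n\le\int fw_n+s_n\|f\|_1\longrightarrow0.$$
Thus $\nabla z_n\to\nabla u$ in $L^2$. By Fatou's lemma, $G=u^{-\gamma}|\nabla u|^2\in L^1$.

Choose a smooth nondecreasing $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Test (13) with $\zeta(z_n/\varepsilon)\phi$, where $\phi\in C_c^\infty(\Omega)$, and let $n\to\infty$. Strong convergence gives
$$\int\zeta(u/\varepsilon)\big(\nabla u\cdot\nabla\phi+G\phi-f\phi\big)=-\frac1\varepsilon\int\zeta'(u/\varepsilon)|\nabla u|^2\phi.$$
The right side is at most $C\varepsilon^{\gamma-1}\|G\|_1$ in absolute value. Since $u>0$ a.e., letting $\varepsilon\to0$ shows that $u$ solves (P$_\gamma$). ∎
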